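\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}\mathcal{C}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title[The length-minimizing projection]{A short proof that the length-minimizing projection is continuous and proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel and Sapir showed that sending a projective filling current on a closed surface to the hyperbolic metric in which it is shortest gives an equivariant, continuous and proper map to Teichm\"uller space. We give a short proof of their theorem. The main point is that a length minimizer is always unique, whereas a current that does not fill leaves room to twist the metric without making the current longer.
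\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed oriented surface of genus at least $2$, with Teichm\"uller space $\T(S)$ and mapping class group $\Mod(S)$. One way to attach a hyperbolic metric to an object on $S$ is to ask where in $\T(S)$ that object is shortest. Kerckhoff did this for filling systems of curves \cite{Ker83} and for filling pairs of measured laminations \cite{Ker92}. Hensel and Sapir \cite{HS} treated all filling geodesic currents at once. Each of these has a unique length minimizer, which does not change when the current is scaled. This defines a map $\pi$ on the space $\PC_{fill}(S)$ of projective filling currents.

The aim of this note is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]
\label{thm:Main}
Every filling current has a unique length minimizer in $\T(S)$. The resulting projection $\pi:\PC_{fill}(S)\to\T(S)$ is $\Mod(S)$-equivariant, continuous and proper.
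\end{theorem}

The hard part is properness, which comes down to showing that a non-zero, non-filling current has no length minimizer. In \cite{HS} this is done by making the current strictly shorter. The decomposition theorem of Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} splits the problem into two cases. Measured laminations are handled by a result from \cite{Ker92}. In the other case the surface is cut open, shrunk using the strip deformations of Papadopoulos and Th\'eret \cite{PT}, and reglued; Sapir later made this surgery quantitative \cite{Sap}. The proofs of continuity and properness in \cite{HS} also use a bound on minimal length in terms of self-intersection number, which comes from \cite{AGPS,AS}. Hensel and Sapir note that the theorem could alternatively be obtained by adapting the arguments of \cite{Ker92}.

Our observation is that the current never has to be shortened. Weil--Petersson convexity, which is already used to define $\pi$, shows that \emph{every} non-zero current has at most one length minimizer. So it suffices to find a second metric that is equally good. A non-filling current has zero intersection with some measured lamination, and the earthquake along that lamination provides the second metric. We find the lamination by a closest point argument, and the metric as a limit of twists. Thus there are no cases, and we use neither the decomposition theorem, nor \cite{Ker92}, nor strip deformations, nor the self-intersection bound. No theorem about earthquakes is assumed either. Apart from textbook material, we rely only on the basic properties of currents and on the convexity of the lengths of closed curves, both stated below.

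\subsection{Background}
Fix a hyperbolic structure $S=\h/\Gamma$. A \textbf{geodesic current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics in $\h$. Equivalently, it is a finite measure on the unit tangent bundle $T_1(S)$ that is invariant under the geodesic flow and under the flip $v\mapsto -v$. We write $\C(S)$ for the space of currents with the weak-* topology, and $\PC(S)$ for the space of non-zero currents up to scale. Two geodesics \textbf{cross} if they intersect transversely; this is an open condition.

We use the following facts, due to Bonahon \cite{Bon86,Bon88}. The space $\PC(S)$ is compact, and weighted closed geodesics are dense in $\C(S)$. Geometric intersection number extends to a continuous, symmetric, bilinear, $\Mod(S)$-invariant function $i$ on pairs of currents, and $i(\mu,\nu)=0$ exactly when no geodesic in $\supp\mu$ crosses one in $\supp\nu$. The currents with $i(\lambda,\lambda)=0$ are the measured laminations. By a theorem of Thurston (see \cite{FLP}), each of these is a limit of weighted simple closed geodesics.

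A current $\mu$ is \textbf{filling} if $i(\mu,\nu)>0$ for every current $\nu\neq0$. Liouville currents give a proper, $\Mod(S)$-equivariant embedding of $\T(S)$ into $\C(S)$, and we identify each $X\in\T(S)$ with its image. Then $X$ is filling, and the function
\[
\ell_X(\mu):=i(X,\mu)
\]
extends the hyperbolic length of closed geodesics. If $\mu$ is filling, then the sublevel sets of $i(\cdot,\mu)$ in $\C(S)$ are compact \cite[Proposition 4]{Bon88}. Since the embedding is proper,
\begin{equation}
\label{eq:Compact}
\{Y\in\T(S) \mid i(Y,\mu)\leq L\}\ \text{ is compact for all filling $\mu$ and all $L$.}
\end{equation}

Finally, we need two facts about the Weil--Petersson metric. First, any two points of $\T(S)$ are joined by a geodesic \cite{Wol87}. The second is Wolpert's convexity of length \cite{Wol87,Wol06}, in the form given by Wolf \cite[Theorem 1.1]{Wolf}. Let $X_t$ be a Weil--Petersson geodesic whose velocity is the harmonic Beltrami differential $b_t$, and let $u_t$ be the function on $X_t$ solving $(\Delta-2)u_t=-2|b_t|^2$. Then for every closed curve $\gamma$, simple or not, with geodesic representative $\gamma_t$ on $X_t$,
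\begin{equation}
\label{eq:Hessian}
\frac{d^2}{dt^2}\ell_{X_t}(\gamma)\geq\int_{\gamma_t}u_t\,ds .
\end{equation}
(Wolf's formula is an equality, with one more non-negative term on the right.)

\section{The projection to Teichm\"uller space}
We say that $X\in\T(S)$ is a \textbf{length minimizer} of $\mu$ if $\ell_X(\mu)\leq\ell_Y(\mu)$ for all $Y\in\T(S)$. In this section we construct $\pi$ in the same way as \cite{HS}. Since it matters to us that uniqueness does not depend on filling, we include the passage from curves to currents in the convexity statement.

\begin{lem}
\label{lem:Convex}
The length of any non-zero current $\mu$ is strictly convex along Weil--Petersson geodesics.
\end{lem}
\begin{proof}
Let $X_t$, $t\in[-1,1]$, be a non-constant geodesic segment. By the strong maximum principle, each $u_t$ is positive everywhere. As $u_t$ varies continuously with $t$, compactness gives $c>0$ with $u_t\geq c$ for all $t$. For a closed geodesic $\gamma$, set $F(t)=\ell_{X_t}(\gamma)+\ell_{X_{-t}}(\gamma)$. This function is even, and $F''\geq cF>0$ by \eqref{eq:Hessian}. So it has its minimum at $0$, and $F''\geq cF(0)$. Integrating twice gives
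\[
\ell_{X_1}(\gamma)+\ell_{X_{-1}}(\gamma)\geq(2+c)\,\ell_{X_0}(\gamma).
\]
Since $c$ does not depend on $\gamma$, density of weighted closed geodesics gives the same inequality for $\mu$. As $\ell_{X_0}(\mu)>0$, the length of $\mu$ is strictly midpoint convex. Being continuous, it is strictly convex.
\end{proof}

\begin{prop}
\label{prop:Minimum}
A non-zero current has at most one length minimizer. A filling current has exactly one.
\end{prop}
\begin{proof}
If there were two, the current would be shorter still at the midpoint of a geodesic joining them, by Lemma~\ref{lem:Convex}. For a filling current, length is a continuous function on $\T(S)$ with compact sublevel sets by \eqref{eq:Compact}, so it attains its infimum.
\end{proof}

\begin{defi}
For $[\mu]\in\PC_{fill}(S)$, let $\pi[\mu]$ be the length minimizer of $\mu$.
\end{defi}

Scaling $\mu$ scales its length in every metric by the same factor, so $\pi$ is well defined. It is equivariant because $\ell_{\phi X}(\phi\mu)=\ell_X(\mu)$ for all $\phi\in\Mod(S)$.

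\section{Continuity}
Continuity follows from the usual stability argument for minima of convex functions.

\begin{lem}
\label{lem:Continuous}
The map $\pi$ is continuous.
\end{lem}
\begin{proof}
Let $X=\pi[\mu]$, and let $B$ be a compact neighborhood of $X$. The set
\[
U=\{\nu\in\C(S)\mid \ell_Y(\nu)>\ell_X(\nu)\text{ for all }Y\in\partial B\}
\]
contains $\mu$ and is invariant under scaling. It is open, because $i$ is continuous and $\partial B$ is compact. Let $\nu\in U$ be filling. By convexity, the length of $\nu$ is at most $\ell_X(\nu)$ all along the geodesic from $X$ to $\pi[\nu]$. This geodesic therefore misses $\partial B$, and so $\pi[\nu]\in B$.
\end{proof}

\section{Currents that do not fill}
We now show that a non-zero current with a length minimizer must fill. The first step is to find a lamination to twist along. Its existence is known: it is part of \cite[Theorem 1.3]{BIPP}, and see also \cite{EM}. We give a direct proof. Following \cite{BIPP}, we call a geodesic in $\h$ \textbf{$\mu$-short} if it crosses no geodesic in $\supp\mu$. The idea of considering $\mu$-short geodesics that cross no other $\mu$-short geodesic also comes from that paper.

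\begin{lem}
\label{lem:Lamination}
If $\mu\neq0$ is not filling, then $i(\mu,\lambda)=0$ for some measured lamination $\lambda\neq0$.
\end{lem}
\begin{proof}
The set of $\mu$-short geodesics is closed and $\Gamma$-invariant. It is non-empty, since it contains the support of any $\nu\neq0$ with $i(\mu,\nu)=0$. Fix a point $x\in\h$ lying on a geodesic in $\supp\mu$. The geodesics that meet a closed ball form a compact set, so there is a $\mu$-short geodesic $h$ closest to $x$.

We claim that $h$ crosses no $\mu$-short geodesic. Suppose it crosses one, $h'$, and let $Q$ be the open ideal quadrilateral with diagonals $h$ and $h'$. A geodesic in $\supp\mu$ crosses neither diagonal. So both of its endpoints lie in one closed arc between adjacent vertices of $Q$, and it is disjoint from $Q$. It follows that $x\notin Q$, and that the four sides of $Q$ are $\mu$-short. But $h\subset Q$, so the shortest path from $x$ to $h$ meets a side of $Q$ before it reaches $h$. This contradicts the choice of $h$.

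In particular, no two $\Gamma$-translates of $h$ cross. The closure $\Lambda$ of $\Gamma h$ in the space of geodesics thus consists of pairwise non-crossing, $\mu$-short geodesics. Their unit tangent vectors project to a non-empty, compact, flow-invariant subset of $T_1(S)$, and any such set carries a flow-invariant probability measure. Averaging this measure with its flip gives a current $\lambda\neq0$ supported in $\Lambda$. Then $i(\lambda,\lambda)=0$ and $i(\mu,\lambda)=0$.
\end{proof}

The second step is an elementary estimate for Fenchel--Nielsen twists. It is classical in the theory of earthquakes (compare \cite{Ker83,BS}), and we prove it to keep the argument self-contained.

\begin{lem}
\label{lem:Twist}
Let $Y$ be obtained from $X\in\T(S)$ by twisting a distance $t>0$ to the left along a simple closed geodesic $\alpha$. Then for all $\nu\in\C(S)$,
\[
|\,i(Y,\nu)-i(t\alpha,\nu)\,|\leq i(X,\nu).
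\]
\end{lem}
\begin{proof}
By density, we may assume that $\nu$ is a closed geodesic $\gamma$ on $X$. Let $k=i(\alpha,\gamma)$. The twist breaks $\gamma$ at its $k$ crossings with $\alpha$, and each break is repaired by an arc of length $t$ along $\alpha$. Hence $\ell_Y(\gamma)\leq\ell_X(\gamma)+kt$.

It remains to show that $kt\leq\ell_X(\gamma)+\ell_Y(\gamma)$, and we may assume $k\geq1$. In the universal cover of $X$, an oriented lift of $\gamma$ crosses successive lifts $\alpha_j$ of $\alpha$ at points $x_j$, $j\in\Z$. The deck transformation corresponding to $\gamma$ shifts the index by $k$. Orient each $\alpha_j$ towards the left of the lift of $\gamma$. Let $P_j$ be the complete geodesic perpendicular to $\alpha_j$ and $\alpha_{j+1}$, and let $s_j$ be the signed distance along $\alpha_j$ from $P_{j-1}$ to $P_j$. Let $f_j$ be the signed distance function to $P_j$, with the sign chosen so that it increases along $\alpha_j$ and $\alpha_{j+1}$. Then $f_j$ is $1$-Lipschitz, and $f_{j-1}-f_j=s_j$ on $\alpha_j$. Since $f_0(x_1)=f_k(x_{k+1})$, we get
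\[
\Big|\sum_{j=1}^k s_j\Big|
=\Big|\sum_{j=1}^k\big(f_j(x_{j+1})-f_j(x_j)\big)\Big|
\leq\sum_{j=1}^k d(x_j,x_{j+1})=\ell_X(\gamma).
\]
In $Y$, the axis of $\gamma$ crosses the same lifts of $\alpha$ in the same order. The twist moves each region between the lifts rigidly, sliding it a distance $t$ to the left as seen from its neighbor, so it replaces each $s_j$ by $s_j+t$. The same estimate in $Y$ therefore reads $|kt+\sum_{j=1}^k s_j|\leq\ell_Y(\gamma)$. Together, the two estimates give $kt\leq\ell_X(\gamma)+\ell_Y(\gamma)$.
\end{proof}

\begin{prop}
\label{prop:Nonfilling}
If $\mu\neq0$ is not filling, then $\mu$ has no length minimizer.
\end{prop}
\begin{proof}
Suppose $X$ is a length minimizer of $\mu$. Take $\lambda$ from Lemma~\ref{lem:Lamination}, scaled so that $i(\lambda,X)>2\,i(X,X)$. Choose weighted simple closed geodesics $t_n\alpha_n\to\lambda$, and let $Y_n$ be obtained from $X$ by twisting a distance $t_n$ to the left along $\alpha_n$. Lemma~\ref{lem:Twist} with $\nu=X$ shows that $i(Y_n,X)$ is bounded. So by \eqref{eq:Compact}, a subsequence of $Y_n$ converges to some $Y\in\T(S)$. In the limit, Lemma~\ref{lem:Twist} becomes
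\[
|\,i(Y,\nu)-i(\lambda,\nu)\,|\leq i(X,\nu)\qquad\text{for all }\nu\in\C(S).
\]
Taking $\nu=\mu$ gives $\ell_Y(\mu)\leq\ell_X(\mu)$, so $Y$ is also a length minimizer of $\mu$. Taking $\nu=X$ gives $i(Y,X)\geq i(\lambda,X)-i(X,X)>i(X,X)$, so $Y\neq X$. This contradicts Proposition~\ref{prop:Minimum}.
\end{proof}

\section{Properness}
The last part of Theorem~\ref{thm:Main} now follows from the compactness of $\PC(S)$.

\begin{theorem}
The map $\pi$ is proper.
\end{theorem}
\begin{proof}
For each $Y\in\T(S)$, the ratio $\ell_X(\mu)/\ell_Y(\mu)$ is a continuous function of $([\mu],X)\in\PC(S)\times\T(S)$. Hence
\[
G=\{([\mu],X)\mid \ell_X(\mu)\leq\ell_Y(\mu)\text{ for all }Y\in\T(S)\}
\]
is closed in $\PC(S)\times\T(S)$. By Proposition~\ref{prop:Nonfilling}, only filling currents occur in $G$, so $G$ is exactly the graph of $\pi$. If $K\subset\T(S)$ is compact, then so is $G\cap(\PC(S)\times K)$. The projection of this set to the first factor is $\pi^{-1}(K)$, which is therefore compact.
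\end{proof}

\end{document}
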